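\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The KPII Equation on the Half-Plane via a Corner Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mantzavinos and Fokas showed that a solution of the KPII equation on the half-plane can be recovered from its initial and boundary values through a d-bar problem with a nonlocal jump across the real axis. We give a short proof of their result. Each eigenfunction is determined by its high Fourier modes on one corner line of the space-time domain. The d-bar equation is then the classical whole-plane one, and the jump follows by comparing two Fourier integrals in $x$. We also prove the regularity and the large $k$ behaviour of the eigenfunctions, which the original derivation takes for granted, and we correct one pair of its Volterra equations.
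\end{abstract}

\section{Introduction}

The Kadomtsev--Petviashvili II (KPII) equation
\begin{equation}\label{kp}
q_t+6qq_x+q_{xxx}+3\partial_x^{-1}q_{yy}=0,\qquad \partial_x^{-1}f=\int_{-\infty}^xf(\xi)\,d\xi,
\end{equation}
is an integrable model for long waves with weak transverse variation. We consider it in
\[
\Omega=\{x\in\R,\ y>0,\ 0<t<T\},\qquad T<\infty .
\]

On the whole plane, Ablowitz, Bar Yaacov and Fokas \cite{ABF} reduced \eqref{kp} to a d-bar problem; for the rigorous theory see \cite{W,G,Chen}. Fokas's method for boundary value problems \cite{F97,F02} was extended to the Davey--Stewartson equation on the half-plane in \cite{F09}, and to KPII by Mantzavinos and Fokas \cite{MF}. It has since been applied to KPI \cite{MF1} and to the modified Veselov--Novikov equation \cite{HM}. We know of no other proof of the main result of \cite{MF}.

That result, \cite[Proposition 3.5]{MF}, reconstructs a given solution $q$ from
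\[
q_0=q|_{t=0},\qquad g=q|_{y=0},\qquad h=q_y|_{y=0},
\]
provided that certain linear integral equations have unique solutions. It is derived from four space-time integral equations, one for each quadrant of the spectral plane. The long step is the jump across the real axis. There, two more families of space-time equations are constructed, split and superposed until their forcing matches that of the jump.

We prove the result as Proposition \ref{main}, without these auxiliary equations and without distinguishing quadrants. Remark 3.2 records the corrections that the printed formulae need. The steps are as follows.

\begin{enumerate}
\item \emph{The Lax pair.} Put $u=\partial_x^{-1}q$ and
\[
L=\partial_y-\partial_x^2-q,\qquad M=\partial_t+4\partial_x^3+6q\partial_x+3(q_x+u_y).
\]
The commutator $[L,M]$ is the left side of \eqref{kp}, so it vanishes. With $\theta_k=ikx-k^2y+4ik^3t$ and $\Psi=e^{\theta_k}\mu$, the equations $L\Psi=M\Psi=0$ become
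\begin{equation}\label{lax}
\begin{aligned}
L_k\mu&:=\mu_y-\mu_{xx}-2ik\mu_x=q\mu,\\
M_k\mu&:=\mu_t+4\mu_{xxx}+12ik\mu_{xx}-12k^2\mu_x=F\mu,
\end{aligned}
\end{equation}
where $F=-6q(\partial_x+ik)-3(q_x+u_y)$.

\item \emph{The direct problem.} We solve the first equation at one time only: at $t=0$ if $\operatorname{Im}k\ge0$, and at $t=T$ if $\operatorname{Im}k\le0$. The second equation carries the solution to all other times.

\item \emph{The global relation.} This comes from computing the Fourier transform of $\mu|_{y=0}$ in two ways.

\item \emph{The inverse problem.} Since $L$ and $M$ do not contain $k$, a linear relation among the $\Psi(k)$ need only be checked at one time. For the jump we use the corner $y=t=0$. There the upper eigenfunction $\Psi^+(s)$, $s\in\R$, equals $e^{isx}$ plus frequencies of smaller modulus. Expanding $\Psi^-(k)$ in this triangular family gives the jump and its Volterra equation together.
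\end{enumerate}

The eigenfunctions, the spectral functions and the form of the jump are due to \cite{MF}. The d-bar computation at fixed time is that of \cite{ABF}, and the bounds on its Green's function are known, see e.g.\ \cite{Chen}. Comparing eigenfunctions at a corner is standard in one space dimension \cite{F02}, and triangular relations between eigenfunctions are familiar from KPI \cite{Man}. The weighted energy identity is Kato's \cite{K}.

\paragraph{Notations and Assumptions}
\begin{itemize}
\item We write $k=k_R+ik_I$ and $\dbar=\partial/\partial\bar k$; $dA$ is area measure. The closed half-planes $\pm k_I\ge0$ are $\C^\pm$. We set $t_+=0$ and $t_-=T$.

\item For $l\in\R$ we put $p=k+l$ and $\sigma=l(l+2k_R)=|p|^2-|k|^2$. Also
\[
E=e^{\theta_p-\theta_k}=e^{ilx-ay-bt},\qquad a=p^2-k^2,\qquad b=-4i(p^3-k^3),
\]
so that $\operatorname{Re}a=\sigma$ and $\operatorname{Re}b=12k_I\sigma$. The zeros of $\sigma$ are $p=k$ and $p=-\bar k$. The function $e_k=e^{\theta_{-\bar k}-\theta_k}$ has modulus one.

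\item The Fourier transform is $\hat f(l)=\frac1{2\pi}\int e^{-ilx}f\,dx$. Sobolev norms refer to $x$.

\item $\cS$ consists of the smooth functions on $\bar\Omega$ whose derivatives of all orders decay rapidly in $(x,y)$. $\cH$ consists of the smooth functions whose derivatives of all orders are bounded in $L^2(dx)$, uniformly in the other variables; these bounds are its seminorms. We use the same letters for functions of $(x,y)$ or of $(x,t)$.

\item As in \cite{MF}, a sufficiently smooth and decaying solution $q$ is given. We take this to mean $q\in\cS$. It need not be small or real. Letting $x\to+\infty$ in \eqref{kp} gives $\partial_y^2\int q\,dx=0$. Hence $\int q\,dx=0$, and so $u\in\cS$.

\item \emph{Pompeiu's formula.} Let $f$ be continuous on a closed half-disc $\bar D$, with bounded distributional derivative $\dbar f$ in $D$. Then
$\frac1{2\pi i}\int_{\partial D}\frac{f\,d\nu}{\nu-k}-\frac1\pi\iint_D\frac{\dbar f\,dA}{\nu-k}$
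equals $f(k)$ for $k\in D$, and $0$ for $k\notin\bar D$.

\item \emph{Van der Corput's lemma} \cite[Chapter VIII, \S1.2]{S}. If $\varphi$ is real and $|\varphi'''|\ge\lambda$ on an interval, then on that interval $|\int e^{i\varphi}B|\le C\lambda^{-1/3}(\sup|B|+\int|B'|)$.
\end{itemize}

\section{The linearised problem}

We first invert $L_k$. Let
\[
G_k(x,y)=\frac{\sgn y}{2\pi}\int_{\sigma y>0}e^{ilx-ay}\,dl .
\]
We write $G_k*f$ for convolution in $(x,y)$, with $f$ extended by zero to $y<0$. Its Fourier transform is $\int_0^ye^{a(\eta-y)}\hat f\,d\eta$ for $\sigma>0$, and $-\int_y^\infty e^{a(\eta-y)}\hat f\,d\eta$ for $\sigma<0$. Thus $L_k(G_k*f)=f$, and the modes $\sigma>0$ of $G_k*f$ vanish at $y=0$. Since $|l|\le2|k|+|\sigma|^{1/2}$, we also have
\begin{equation}\label{smooth}
\|(G_k*f)(\cdot,y)\|_{H^{n+1}}\le C(1+|k|)\int_0^\infty\big(1+|y-\eta|^{-1/2}\big)\|f(\cdot,\eta)\|_{H^n}\,d\eta .
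\end{equation}

\begin{prop}\label{lin}
If $v(x,y)\in\cH$ and $L_kv=f\in\cS$, then
\begin{equation}\label{rep}
v=G_k*f+\int_{\sigma>0}e^{ilx-ay}\,\hat v(l,0)\,dl .
\end{equation}
\end{prop}

\begin{proof}
We have $(e^{ay}\hat v)_y=e^{ay}\hat f$. For $\sigma>0$, integrate from $y=0$. For $\sigma<0$, integrate from $y=\infty$, where $e^{ay}\hat v\to0$ in $L^2(\{\sigma<-\delta\})$ for every $\delta>0$.
\end{proof}

\begin{prop}\label{green}
Let $W=(1+|x|+|y|)^3$. The map $k\mapsto G_k/W\in L^1(\R^2)$ is locally Lipschitz and tends to zero as $k\to\infty$. For $k_R\ne0$ it is $C^1$, and, with $e_k$ taken at $t=0$,
\begin{equation}\label{dG}
\dbar G_k=-\frac{\sgn k_R}{2\pi}\,e_k,\qquad G_k=e_kG_{-\bar k}.
\end{equation}
\end{prop}

\begin{proof}
The integrand of $G_k$ is $e^{il(x-2k_Iy)}e^{-|\sigma y|}$. If $d$ is the distance from $l$ to $\{0,-2k_R\}$, then $|\sigma|\ge d\max(d,|k_R|)$. This gives the first two bounds in
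\[
|G_k|\le C\min\big\{|y|^{-1/2},\ |k_Ry|^{-1},\ |x-2k_Iy|^{-1}\big\},
\]
and one integration by parts gives the third. Continuity and decay in $k$ follow by dominated convergence.

The integrand is holomorphic in $k$, and the integral of its $k$-derivative is $O(1+|k||y|^{1/2})$. The moving endpoint $l=-2k_R$ contributes $-\sgn(k_R)e_k/2\pi$ to both $\partial_kG_k$ and $\dbar G_k$. These terms are integrable against $1/W$, which proves the regularity and the first identity. The second holds because $k$ and $-\bar k$ give the same range of $p$.
\end{proof}

\section{The KPII equation}

\subsection{The direct problem}

\begin{prop}[Evolution in $t$]\label{evol}
\emph{(a)} Suppose that $M\Phi=0$ and $\Phi|_{t=t_\pm}=0$. If $\Phi/(1+e^{-\kappa x})\in\cH$ for each fixed $y$, where $\pm\kappa\ge0$, then $\Phi=0$.

\emph{(b)} Let $k\in\C^\pm$ and $c\in\{0,1\}$. Every solution $m\in c+\cH$ of $L_km=qm$ at $t=t_\pm$ extends uniquely to a solution $\mu\in c+\cH$ of \eqref{lax}. Moreover,
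\[
\sup_{y,t}\|\mu-c\|_{H^n}\le C_n(k)\big(1+\sup_y\|m-c\|_{H^n}\big),
\]
where $C_n(k)$ is locally bounded and grows at most polynomially on the real axis.
\end{prop}

\begin{proof}
We treat the upper sign. The reflection $(x,t)\mapsto(-x,T-t)$ gives the lower one, since the estimates use only that the variable coefficients of $M$ lie in $\cS$.

Let $\omega(x)>0$ satisfy $\omega'\ge\omega/(1+x^2)$ and $|\omega^{(j)}|\le C\omega$ for $j\le3$. Integration by parts in $x$ gives
\begin{equation}\label{kato}
\begin{aligned}
\frac d{dt}\int\omega|\Phi|^2&=-12\int\omega'|\Phi_x|^2+4\int\omega'''|\Phi|^2+2\operatorname{Re}\int\omega\bar\Phi(\Phi_t+4\Phi_{xxx})\\
&\le C\int\omega\big(|\Phi|^2+|M\Phi|^2\big),
\end{aligned}
\end{equation}
because $12\omega|q\Phi\Phi_x|\le12\omega'|\Phi_x|^2+3(1+x^2)|q|^2\omega|\Phi|^2$. Gronwall's inequality with $\omega=e^{\arctan x}(1+e^{-\kappa x})^{-2}$ proves (a).

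For (b), put $\Phi=e^{ikx+4ik^3t}(\mu-c)$ and $\omega=e^{\arctan x+2k_Ix}$, so that $\omega|\Phi|^2$ is comparable to $|\mu-c|^2$. The second Lax equation reads $M\Phi=c\,e^{ikx+4ik^3t}F1$. The commutator $[M,\partial_x^j]$ has order at most $j$. Hence summing \eqref{kato} over $\partial_x^j\Phi$, $j\le n$, gives the stated bound a priori.

For existence, replace $M$ by $M-\varepsilon\partial_x^2$. The constant coefficient evolution for $\mu-c$ now maps $H^n$ to $H^{n+1}$ with norm $O(t^{-1/2})$, so Duhamel iteration gives a solution, smooth in $y$. The new term adds at most $\varepsilon\int|\omega''||\Phi|^2$ to \eqref{kato}, so the bound is uniform in $\varepsilon$. Differentiating in $y$ only adds forcing terms with fewer $y$-derivatives, and the equation gives the $t$-derivatives. The solutions are therefore bounded in $c+\cH$, and Arzel\`a--Ascoli gives a solution $\mu$ as $\varepsilon\to0$.

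Finally, $L(e^{\theta_k}\mu)\in e^{\theta_k}\cH$ is annihilated by $M$ and vanishes at $t=0$. It is zero by (a) with $\kappa=k_I$. Uniqueness also follows from (a).
\end{proof}

For $k\in\C^\pm$, we say that $\mu\in c+\cH$ satisfies the \emph{corner condition} if
\begin{equation}\label{corner}
\widehat{\mu-c}\,(l,0,t_\pm)=0\quad\text{for }\sigma>0 .
\end{equation}
Put $m=\mu|_{t=t_\pm}$. By Proposition \ref{lin}, the equation $L_km=qm$ together with \eqref{corner} is equivalent to
\begin{equation}\label{jost}
m=c+A_km,\qquad A_kf:=G_k*(q|_{t=t_\pm}f).
\end{equation}
Propositions \ref{direct}, \ref{dbar}, \ref{jump} and \ref{large} use the following condition. In Section \ref{spectral} we deduce it from the hypotheses of \cite{MF}.
\begin{equation}\tag{U}
\text{For both signs and all $k\in\C^\pm$, the only $f\in\cH$ with $f=A_kf$ is $f=0$.}
\end{equation}

\begin{prop}\label{direct}
Assume \emph{(U)} and let $k\in\C^\pm$. The problem \eqref{lax}, \eqref{corner} has exactly one solution $\mu^\pm(k)$ in $1+\cH$, and only the zero solution in $\cH$.

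The function $\mu^\pm$ and its derivatives in $x,y,t$ are continuous in $k\in\C^\pm$. The seminorms of $\mu^\pm-1$ are locally bounded in $k$ and grow at most polynomially on the real axis. At $t=t_\pm$ we have $|\mu^\pm|\le CW$ uniformly in $k$.
\end{prop}

\begin{proof}
Let $X$ be the space of continuous functions on $y\ge0$ with norm $\sup|f|/W$. Since $W(z-\zeta)\le W(z)W(\zeta)$, we have $\|A_k\|_{X\to X}\le C\|G_k/W\|_{L^1}$. Approximating $G_k$ by test functions shows that $A_k$ is compact.

If $m\in X$ solves \eqref{jost}, then \eqref{smooth} and induction give
\[
\sup_y\|m-c\|_{H^n}\le C_n(1+|k|)^n(1+\|m\|_X),\qquad n\ge1 .
\]
As $L_km=qm$, it follows that $m\in c+\cH$. So $I-A_k$ is invertible on $X$, by (U) and the Fredholm alternative. By Proposition \ref{green}, $m(k)=(I-A_k)^{-1}1$ is continuous and bounded on $\C^\pm$ with values in $X$.

Proposition \ref{evol}(b) now gives existence, uniqueness and the bounds on the $x$-derivatives. The other derivatives are expressed through these by \eqref{lax}. For continuity, let $k_j\to k$. By Arzel\`a--Ascoli, $\mu^\pm(k_j)$ is precompact in $C^\infty_{\rm loc}$. Each limit point lies in $1+\cH$, solves \eqref{lax} and equals $m(k)$ at $t_\pm$, so it is $\mu^\pm(k)$.
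\end{proof}

\subsection{The global relation}

Let $H=3(g_x-2ipg-\partial_x^{-1}h)$. For a solution $\mu\in c+\cH$ of \eqref{lax}, define
\begin{equation}\label{IJ}
\begin{aligned}
I_t(k,p)&=\frac1{2\pi}\int_0^\infty\!\!\int_\R (E^{-1}q\mu)(x,y,t)\,dx\,dy\qquad(\sigma\le0),\\
J_t(k,p)&=\frac1{2\pi}\int_0^t\!\!\int_\R (E^{-1}H\mu)(x,0,\tau)\,dx\,d\tau .
\end{aligned}
\end{equation}
We write $I_t^\pm$ and $J_t^\pm$ when $\mu=\mu^\pm$.

\begin{prop}
The function $Z_t=e^{bt}\,\widehat{\mu-c}\,(l,0,t)$ satisfies
\begin{equation}\label{Z}
Z_t=Z_0+J_t\quad(l\in\R),\qquad Z_t=-I_t\quad(\sigma<0).
\end{equation}
Consequently the global relation $I_t=I_0-J_t$ holds for $\sigma\le0$, $k_R\neq0$.
\end{prop}

\begin{proof}
Take the Fourier transform of $M_k\mu=F\mu$ at $y=0$. The operator $M_k$ becomes $\partial_t+b$, and an integration by parts replaces $F$ by $H$. This gives the first identity. The second is the Fourier transform of \eqref{rep} at $y=0$. The global relation follows for $\sigma<0$, and for $\sigma=0$ by continuity in $l$.
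\end{proof}

In particular, the corner condition at $t_-=T$ gives
\begin{equation}\label{Zminus}
Z_t=J_t-J_T\quad(\sigma>0),\qquad Z_t=J_t-I_0\quad(\sigma<0).
\end{equation}

\subsection{The inverse problem}

In this subsection we assume (U) and put $\Psi^\pm(k)=e^{\theta_k}\mu^\pm(k)$.

\begin{prop}[The d-bar derivative]\label{dbar}
In the interior of $\C^\pm$, in the sense of distributions,
\begin{equation}\label{dbareq}
\dbar\Psi^\pm(k)=-\sgn(k_R)\,\gamma^\pm(k)\,\Psi^\pm(-\bar k),
\end{equation}
where
\begin{equation}\label{gamma}
\gamma^+(k)=I_0^+(k,-\bar k),\qquad \gamma^-(k)=I_0^-(k,-\bar k)-J_T^-(k,-\bar k).
\end{equation}
\end{prop}

\begin{proof}
By the global relation, $\gamma^\pm(k)=I^\pm_{t_\pm}(k,-\bar k)$ for $k_R\ne0$. First let $t=t_\pm$. The function $m(k)=(I-A_k)^{-1}1$ is locally Lipschitz, and $C^1$ for $k_R\ne0$. The two identities \eqref{dG} give
\[
(I-A_k)\,\dbar m(k)=-\sgn(k_R)\gamma^\pm(k)\,e_k,\qquad (I-A_k)\big(e_km(-\bar k)\big)=e_k .
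\]
This proves \eqref{dbareq} at $t=t_\pm$.

Now take a test function $\varphi$ supported in the interior of $\C^\pm$. Then
\[
\Phi=\iint\big[\Psi^\pm(k)\,\dbar\varphi-\varphi\sgn(k_R)\gamma^\pm(k)\Psi^\pm(-\bar k)\big]\,dA
\]
satisfies $M\Phi=0$ and vanishes at $t_\pm$. For fixed $y$, the derivatives of the integrand in $x,t$ are $O(e^{-k_Ix})$. Choose $\kappa$ with $0<k_I/\kappa<1$ on the support of $\varphi$. Proposition \ref{evol}(a) then gives $\Phi=0$.
\end{proof}

\begin{prop}[The jump across the real axis]\label{jump}
For real $k$, the Volterra equation
\begin{equation}\label{volt}
\chi(k,p)-\int_{|s|>|p|}\chi(k,s)\,I_0^+(s,p)\,ds=J_T^-(k,p),\qquad p\in\R,\ |p|>|k|,
\end{equation}
has exactly one solution with $\int(1+|p|)^n|\chi|\,dp<\infty$ for all $n$. Moreover,
\begin{equation}\label{jumpeq}
\Psi^+(k)-\Psi^-(k)=\int_{|s|>|k|}\chi(k,s)\,\Psi^+(s)\,ds .
\end{equation}
\end{prop}

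\begin{proof}
Since $|\mu^+|\le CW$ at $t=0$, we have $|I_0^+(s,p)|\le C/(1+s^2-p^2)$. So the integral operator in \eqref{volt} has norm on $L^1((1+|p|)^ndp)$ at most
\[
\sup_s\int_{|p|<|s|}\frac{C}{1+s^2-p^2}\Big(\frac{1+|p|}{1+|s|}\Big)^ndp
\le C\sup_s\min\Big\{\frac{\log(1+s^2)}{|s|},\frac{1+|s|}{n+1}\Big\}.
\]
This is less than $1$ for all large $n$. As $J_T^-(k,\cdot)$ decays rapidly, the Neumann series gives the first claim. By \eqref{volt}, $\chi(k,\cdot)$ is also bounded.

Let $\Phi$ be the left side of \eqref{jumpeq} minus the right side. Write $\mu^+(s)=1+(\mu^+(s)-1)$, and note that $|e^{\theta_s-\theta_k}|\le1$ for $|s|>|k|$. Plancherel's theorem for the first summand, and the polynomial bounds of Proposition \ref{direct} for the second, show that $e^{-\theta_k}\Phi\in\cH$. This function solves \eqref{lax}.

At the corner $y=t=0$, equations \eqref{corner}, \eqref{Z} and \eqref{Zminus} give
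\begin{align*}
\Psi^+(s)&=e^{isx}-\int_{|p|<|s|}I_0^+(s,p)e^{ipx}dp,\\
\Psi^-(k)&=e^{ikx}-\int_{|p|<|k|}I_0^-(k,p)e^{ipx}dp-\int_{|p|>|k|}J_T^-(k,p)e^{ipx}dp .
\end{align*}
Hence, for $|p|>|k|$,
\[
\hat\Phi(p,0,0)=J_T^-(k,p)-\chi(k,p)+\int_{|s|>|p|}\chi(k,s)I_0^+(s,p)\,ds=0 .
\]
Thus $e^{-\theta_k}\Phi$ satisfies the corner condition at $t_+$, and it vanishes by Proposition \ref{direct}.
\end{proof}

It remains to justify the normalisation at $k=\infty$, which is assumed in \cite{MF}.

\begin{prop}[Large $k$]\label{large}
At every point of $\Omega$, as $k\to\infty$ in $\C^\pm$,
\[
\mu^\pm=1+O(1/k),\qquad -2ik\mu^\pm_x\to q .
\]
\end{prop}

\begin{proof}
Let $|k|\ge1$ and $v=k(\mu^\pm-1)-\frac i2u\in\cH$. Substitution in \eqref{lax} gives
\[
L_kv=qv+S_0,\qquad M_kv=Fv+kS_1+S_2,
\]
with $S_j\in\cS$ independent of $k$. Insert the second equation, integrated in $t$ at $y=0$, into \eqref{rep}, and use \eqref{corner}. The result is
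\begin{equation}\label{v}
v=v_0+G_k*(qv+S_0)+\sum_{B\in\{1,k,p\}}\int_{t_\pm}^tK_B(\cdot,y,t-\tau)*_xf_B(\cdot,\tau)\,d\tau .
\end{equation}
Here $*_x$ is convolution in $x$,
\[
K_B=\frac1{2\pi}\int_{\sigma>0}BE\,dl,\qquad v_0=-\tfrac i2K_1(\cdot,y,t-t_\pm)*_xu(\cdot,0,t_\pm),
\]
and $f_1=3(g_x-\partial_x^{-1}h)v+S_2$, $f_k=S_1$, $f_p=-6igv$, all taken at $y=0$.

The kernels $K_B(x,y,t)$ occur only with $y>0$, $k_It\ge0$ and $|t|\le T$. Thus $|E|\le1$ and $|B|\le|p|$ on the range of integration. For $t\neq0$ put $N=((1+|x|)/|t|)^{1/2}$. We claim that
\begin{equation}\label{K}
|K_B|\le\frac{C}{|t|\max(N,|k|)}+CN|t|^{-1/3}\,\mathbf 1_{|k|\le N}.
\end{equation}
The derivative of $\theta_p$ in $p$ is $\theta'=i(x+p\zeta)$, where $\zeta=2iy+12pt$. Since $\operatorname{Im}(pt)\ge0$, we have $|\zeta|\ge12|pt|$. For $|p|\ge N$ it follows that
\[
|\theta'|\ge\tfrac12|p\zeta|\ge6|p|^2|t|,\qquad |p\theta''|\le4|\theta'|,\qquad |(B/\theta')'|\le |p|^{-2}|t|^{-1}.
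\]
One integration by parts therefore bounds the contribution of $|p|>\max(N,|k|)$ by the first term of \eqref{K}. The remaining range $|k|<|p|<N$ consists of at most two intervals. On each of them $|E|$ is monotone, so $B|E|$ has supremum and variation $O(N)$. The argument of $E$ has third derivative $24t$ in $l$. Van der Corput's lemma now gives the second term.

The right side of \eqref{K} does not depend on $y$, is at most $C(1+|x|)^{1/2}|t|^{-5/6}$, and tends to zero pointwise as $k\to\infty$. So its integral against $(1+|x|)^{-3}dx\,dt$ tends to zero. Let $\|v\|=\sup_\Omega(|v|+|v_x|)/W$, which is finite. Convolutions commute with $\partial_x$, so \eqref{v} and Proposition \ref{green} give
\[
\|v-v_0\|\le o(1)\,(1+\|v\|).
\]
Also $\|v_0\|\le\int(1+|l|)|\hat u(l,0,t_\pm)|\,dl$. Hence $\|v\|=O(1)$, which is the first assertion, and $\|v-v_0\|\to0$. Finally, $|K_1|\le Cy^{-1/2}$ and $K_1\to0$ pointwise, so $\partial_xv_0\to0$ in $\Omega$ by dominated convergence. Thus $v_x\to0$, which is the second assertion.
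\end{proof}

\subsection{The spectral functions}\label{spectral}

We now state the map of \cite[Section 3.4]{MF} from $\{q_0,g,h\}$ to the spectral functions. Here $I_0^\pm$ is formed as in \eqref{IJ} with $\rho^\pm(x,y)$ in place of $\mu|_{t=0}$, and $J_t^-$ with $\phi^-(x,t)$ in place of $\mu|_{y=0}$.

\begin{enumerate}
\item For $k\in\C^+$, the function $\rho^+$ solves
\begin{equation}\label{rhoplus}
\rho^+=1+G_k*(q_0\rho^+).
\end{equation}
\item For $k\in\C^-$, the pair $(\rho^-,\phi^-)$ solves
\begin{equation}\label{rhominus}
\begin{aligned}
\rho^-&=1+G_k*(q_0\rho^-)-\int_{\sigma>0}e^{ilx-ay}J_T^-\,dl,\\
\phi^-&=1+\int_{\sigma>0}e^{ilx-bt}(J_t^--J_T^-)\,dl+\int_{\sigma<0}e^{ilx-bt}(J_t^--I_0^-)\,dl .
\end{aligned}
\end{equation}
\item The function $\gamma$, equal to $\gamma^\pm$ in $\C^\pm$, is given by \eqref{gamma}, and $\chi$ by \eqref{volt}.
\end{enumerate}

For fixed $(x,y,t)$, the inverse problem is the equation
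\begin{equation}\label{inverse}
\begin{aligned}
\mu(k)=1&+\frac1{2\pi i}\int_\R\frac{d\nu}{\nu-k}\int_{|s|>|\nu|}\chi(\nu,s)\,e^{\theta_s-\theta_\nu}\mu^+(s)\,ds\\
&+\frac1\pi\iint_\C\frac{\sgn(\nu_R)\,\gamma(\nu)\,e_\nu\,\mu(-\bar\nu)}{\nu-k}\,dA(\nu),\qquad k\notin\R .
\end{aligned}
\end{equation}
The $\nu$-integrals are limits of integrals over $|\nu|<R$. A solution is required to be $1+O(1/k)$ and to extend continuously from each open half-plane to a function $\mu^\pm$ on $\C^\pm$.

\begin{prop}[Main result]\label{main}
Let $q\in\cS$ solve \eqref{kp}, with initial and boundary values $q_0,g,h$. Assume uniqueness for \eqref{rhoplus} and \eqref{rhominus}, in the sense that their homogeneous versions have no nonzero solution in $\cH$.

Then these equations have solutions in $1+\cH$, the spectral functions $\gamma$ and $\chi$ are well defined, and \eqref{inverse} has a solution. If \eqref{inverse} has only one solution $\mu$, then the limit
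\[
-2i\lim_{k\to\infty}k\mu_x(x,y,t,k)
\]
exists throughout $\Omega$ and equals $q$. In particular, it solves the KPII equation and takes the values $q_0,g,h$.
\end{prop}

\begin{proof}
Let $k\in\C^-$, and let $\mu\in c+\cH$ satisfy \eqref{lax} and the corner condition at $t=T$. By \eqref{rep} and \eqref{Zminus}, the traces $\mu|_{t=0}$ and $\mu|_{y=0}$ solve \eqref{rhominus} with $c$ in place of $1$.

We use this to check (U). For the upper sign, (U) is the hypothesis on \eqref{rhoplus}. For the lower sign, let $f\in\cH$ satisfy $f=A_kf$, and extend it by Proposition \ref{evol}(b). The traces of the extension solve the homogeneous version of \eqref{rhominus}, so they vanish. In particular $f|_{y=0}=0$. Since $\sigma\ge-k_R^2$, the equation $L_kf=qf$ gives $\partial_y\|f\|_{L^2}^2\le2(k_R^2+\sup|q|)\|f\|_{L^2}^2$. Hence $f=0$, and (U) holds.

The eigenfunctions $\mu^\pm$ of Proposition \ref{direct} therefore exist, and their traces are the solutions of \eqref{rhoplus} and \eqref{rhominus}. So $\gamma$ and $\chi$ are the functions of Propositions \ref{dbar} and \ref{jump}. Apply Pompeiu's formula to $\mu^\pm$ on the two half-discs of radius $R$, and add. By Proposition \ref{large}, the arcs contribute $1+O(1/R)$. By \eqref{jumpeq} and \eqref{dbareq}, the diameter and the interiors contribute the two integrals in \eqref{inverse}. Thus $\mu^\pm$ solve \eqref{inverse}. If the solution is unique, it is this one, and Proposition \ref{large} gives the limit.
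\end{proof}

\noindent\textbf{Remark 3.1} (Comparison of the statements)
Unique solvability of \eqref{rhoplus} and \eqref{rhominus} in any linear space containing $\cH$, such as the bounded functions, implies our hypothesis. The global relation and the solvability of the Volterra equations are further hypotheses in \cite[Proposition 3.5]{MF}; here they are consequences.

The functions $\mu_1^\pm$ and $\mu_2^\pm$ of \cite{MF} are the restrictions of $\mu^\pm$ to $k_R\le0$ and $k_R\ge0$. In the notation used there, $\beta^\pm=I_0^\pm(k,-\bar k)$ and $\alpha^-=J_T^-(k,-\bar k)$. For real $k$ and $s=-k-\lambda$,
\[
e_\lambda\breve\mu^+=e^{\theta_s-\theta_k}\mu^+(s),\qquad r_j(k,\lambda,l)=I_0^+(s,k+l),\qquad p_1(k,l)=J_T^-(k,k+l).
\]
The functions $\chi_2,\chi_1$ (for $k\le0$) and $\psi_2,\psi_1$ (for $k\ge0$) are the restrictions of $\chi(k,s)$ to $s>|k|$ and $s<-|k|$. The eight integrals in the final equation of \cite{MF} arise from \eqref{inverse} by splitting according to signs, and substituting $\nu_R=(\nu-s)/2$, $i\nu_I=(\nu+s)/2$ in the first integral.

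\medskip
\noindent\textbf{Remark 3.2} (Corrections)
For $k\le0$, equation \eqref{volt} is the pair of equations for $\chi_{1,2}$ in the arXiv text of \cite{MF}, apart from a misprint: the second argument of $r_1$ must be the integration variable.

The pair for $\psi_{1,2}$ is stated there without a derivation, and with different signs and limits. As printed, it involves $I_0^+(s,p)$ for $|p|>|s|$. That integral contains the growing factor $e^{(p^2-s^2)y}$ and is not defined for general Schwartz $q_0$. Proposition \ref{jump} shows that this pair should have the same signs and limits as the first, with $p_1$ formed from $\phi_2^-$. Proposition \ref{main} is the result of \cite{MF} with these corrections.

\medskip
\noindent\textbf{Remark 3.3}
The class $\cS$ contains nonzero solutions. Let $f_1$ and $f_2$ be test functions supported in $2<|p|<3$ and in $|s|<1$. For small $\varepsilon$, the Grammian solution \cite[Chapter 3]{H}
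\[
q=2\partial_x^2\log\Big(1+\varepsilon\iint\frac{f_1(p)f_2(s)}{i(p-s)}\,e^{\theta_p-\theta_s}\,dp\,ds\Big)
\]
belongs to $\cS$. It satisfies (U), since $\|A_k\|<1$.

\section{Conclusion}

The half-plane eigenfunctions are the whole-plane eigenfunctions of the potentials $q|_{t=0}$ and $q|_{t=T}$, extended by zero and carried along by the $t$-part of the Lax pair. This accounts for the d-bar equation. The jump is the expansion of one family in the other at $y=t=0$, and its equation is of Volterra type because the upper family is triangular there.

Two questions raised in \cite{MF} are not addressed here:
\begin{enumerate}
\item The spectral functions involve both $g$ and $h$, although only one of them can be prescribed. As in \cite{MF}, the result represents a given solution and does not construct one from the data.
\item Uniqueness for \eqref{rhoplus}, \eqref{rhominus} and \eqref{inverse} remains a hypothesis.
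\end{enumerate}

\end{document}
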